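# Factor Two Is Optimal for Dispersing Obnoxious Facilities on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well one can approximate the distance in continuous dispersion, where $k$ facilities are placed on the vertices and inside the edges of a graph so that the closest two are as far apart as possible. In 1991, Tamir gave a $2$-approximation and ruled out ratios below $3/2$, unless P = NP. We close this gap: every ratio below $2$ is NP-hard, even for unit edge lengths, and W[1]-hard with parameter $k$.

We also locate the threshold for all fixed distances $2<\delta\le\gamma$ on graphs with unit edge lengths. Suppose that $k$ points with pairwise distance at least $\gamma$ exist. If $\gamma>\lceil 2\delta\rceil-2$, we find $k/3$ points with pairwise distance at least $\delta$ in polynomial time. Otherwise it is NP-hard to find even $k/N^{c}$ such points, where $N$ is the number of vertices and $c>0$ is a constant.

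The proofs combine a lossy form of distance rounding with two new reductions from Independent Set.

## 1 Introduction

We consider a connected graph $G$ in which every edge is a segment of length one. Let $P(G)$ be the set of all points on these segments, and let $d(p,q)$ be their shortest path distance. A set $S\subseteq P(G)$ is *$\delta$-dispersed* if $d(p,q)\ge\delta$ for all distinct $p,q\in S$. The largest size of such a set is $\delta\text{-disp}(G)$.

There are two natural objectives. In $\delta$-Dispersion the distance $\delta$ is fixed and we maximize the number of points. In Maximin Dispersion the input includes a number $k\ge 2$, and we seek $k$ points that are $\delta$-dispersed for the largest possible $\delta$. Our subject is the approximability of the second problem. All approximation ratios are written as numbers at least $1$.

### 1.1 Known and related results

Tamir [15] studied Maximin Dispersion, for arbitrary edge lengths, as the homogeneous continuous $p$-maximin problem. He showed that a greedy algorithm has ratio $2$ and that ratios below $3/2$ are NP-hard. The compendium of Crescenzi and Kann [3] records his bounds, and we know of no later improvement of either.

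If the facilities must be chosen from a given finite metric space, ratio $2$ is optimal, as shown by Ravi, Rosenkrantz and Tayi [14]. Their reduction uses a metric with only two distances. It does not carry over to our setting, because the edges that realize these distances offer new positions for facilities.

For a fixed distance much more is known. Grigoriev, Hartmann, Lendl and Woeginger [6] showed that $\delta$-Dispersion is polynomial for rationals with numerator $1$ or $2$ and NP-hard for all other rationals. Hartmann and Lendl [7] proved that $\delta$ can be *rounded up* without changing the optimum. The target is the next rational with numerator at most $2L+2$, where $L$ bounds the length of paths in $G$. They also gave one reduction that works for all $\delta\in(2,3]$ at once, which again yields the ratio $3/2$. Hartmann and Marx [8] treat graphs of bounded treewidth. Recently, Janßen [10] approximated the number of points. For rational $\delta\le 2$ a constant factor is possible, while for $\delta>2$ the problem is poly-APX-hard. The same objective was studied for distance-$\ell$ independent sets by Eto, Guo and Miyano [5] and by Katsikarelis, Lampis and Paschos [12].

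Closest in spirit are lower bounds for other distance problems in unweighted graphs. Dalirooyfard, Li and Vassilevska Williams [4] prove fine-grained lower bounds for approximating the diameter within $2-\varepsilon$. Jin, Kirkpatrick, Vassilevska Williams and Wein [11] use a recursive construction to show that, under ETH, ratio $2$ for $k$-Center is optimal even when an additive error is allowed.

### 1.2 Our contribution

We use a rounding that resembles that of [7], which moves the points of a solution until their distance reaches a well-behaved value. That rounding keeps every point, but its target depends on the graph. We give up a constant fraction of the points and in return round $\delta$ up to the next multiple of $\frac12$ in every graph (see Section 3). This reduces questions about the continuum to questions about vertices and edge midpoints.

Our main technical contribution is a reduction from Independent Set that controls all the new positions created by its own edges (see Section 4). It settles Tamir's problem.

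**Theorem 1.** *For every $\varepsilon\in(0,1)$, it is NP-hard to approximate Maximin Dispersion within ratio $2-\varepsilon$, even if all edges have unit length.*

With a second reduction (see Section 5) and two algorithms (see Section 6) we obtain a dichotomy for fixed distances.

**Theorem 2.** *Let $2<\delta\le\gamma$ be fixed reals.*

1. *If $\gamma>\lceil2\delta\rceil-2$, then a $\delta$-dispersed set of size at least $\frac13\cdot\gamma\text{-disp}(G)$ can be computed in polynomial time.*
2. *If $\gamma\le\lceil2\delta\rceil-2$, then there is a constant $c>0$ such that, given an $N$-vertex graph $G$ and an integer $k$, it is NP-hard to distinguish $\gamma\text{-disp}(G)\ge k$ from $\delta\text{-disp}(G)<k/N^{c}$.*

The reductions have further consequences.

- If the optimal distance is an integer $D\ge3$, Tamir's algorithm guarantees $D/2$. By Theorem 2, guaranteeing any fixed distance above $D/2+1/2$ is NP-hard.
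- For facilities restricted to vertices we get an exact threshold with no loss in the number of facilities (see Corollary 12).
- Ratio $2$ cannot be improved in time $f(k)N^{O(1)}$, unless FPT = W[1] (see Section 7).

Theorem 2 classifies the problem up to a constant factor in the number of points. We leave open for which pairs with $\lceil2\delta\rceil-2<\gamma<2\delta$ this factor can be made $1$.

## 2 Preliminaries

Input graphs are simple and connected and have at least one edge. For an edge $\{u,u'\}$ and $\lambda\in[0,1]$, the point on this edge at distance $\lambda$ from $u$ is $p(u,u',\lambda)$. A point is *half-integral* if it is a vertex or the midpoint of an edge.

If $\{u,u'\}$ and $\{v,v'\}$ are distinct edges, the distance between $p(u,u',\lambda)$ and $p(v,v',\kappa)$ is

$$
\min\big\{\,d(u,v)+\lambda+\kappa,\;\; d(u',v)+1-\lambda+\kappa,\;\; d(u,v')+1+\lambda-\kappa,\;\; d(u',v')+2-\lambda-\kappa\,\big\}. \tag{1}
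$$

In particular, any two midpoints have integer distance.

Let $\ell\ge1$ be an integer. A *distance-$\ell$ independent set* is an $\ell$-dispersed set of vertices, and $\alpha_\ell(G)$ is the largest size of one. Likewise, $\mu_\ell(G)$ is the largest size of an $\ell$-dispersed set of midpoints. Both numbers are at most $\ell\text{-disp}(G)$. We write $\alpha=\alpha_2$ for the independence number.

We use two hardness results, originally stated for cliques.

**Theorem 3** (Håstad [9], Zuckerman [16]). *For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs $H$ with $\alpha(H)\ge n^{1-\varepsilon}$ from those with $\alpha(H)\le n^{\varepsilon}$.*

**Theorem 4** (Lin [13]). *For every constant $C\ge1$, given $H$ and $k$, it is W[1]-hard with parameter $k$ to distinguish $\alpha(H)\ge k$ from $\alpha(H)<k/C$.*

Adding a universal vertex does not change $\alpha(H)$. Hence in both theorems we may assume that $H$ is connected and has an edge.

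## 3 Rounding the Distance

We show that, up to a constant factor in the number of points, only multiples of $\frac12$ matter as distances.

**Theorem 5.** *Let $\delta>1$ and $\delta^\star=\lceil2\delta\rceil/2$. There is a constant $C$, depending only on $\delta$, such that every graph $G$ satisfies*

$$
\delta^\star\text{-disp}(G)\le\delta\text{-disp}(G)\le C\cdot\delta^\star\text{-disp}(G).
$$

The first inequality is immediate. For the second, we begin with rounding to an integer. The next lemma is the form of rounding that both our reductions and our algorithms use. For $\ell=2$, the argument of part (b) appears in [10].

**Lemma 6.** *Let $\ell\ge1$ be an integer.*

*(a) If $\delta>\ell$, then $\delta\text{-disp}(G)\le\min\{\alpha_\ell(G),\mu_\ell(G)\}$.*

*(b) If $\delta>\ell-\frac12$, then $\delta\text{-disp}(G)\le\alpha_\ell(G)+\mu_\ell(G)$.*

*Proof.* Let $S$ be $\delta$-dispersed.

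(a) Move every point of $S$ to a nearest vertex. Each point moves by at most $\frac12$, so the new pairwise distances exceed $\ell-1$. They are integers, and hence at least $\ell$. In particular, no two points merge. The same argument applies when we move every point to a nearest midpoint.

(b) Move every point to a nearest half-integral point. Each point moves by at most $\frac14$, so again the new distances exceed $\ell-1$. Hence the points that arrive at vertices are $\ell$-dispersed, and so are those that arrive at midpoints. ∎

To round to an odd multiple of $\frac12$, we keep points with similar edge positions and push them to position $\frac14$.

**Lemma 7.** *Let $\delta=\ell+\sigma$ with an integer $\ell\ge1$ and $0<\sigma\le\frac12$. Let $m=\lfloor1/(2\sigma)\rfloor+1$. Then $\delta\text{-disp}(G)\le m\cdot(\ell+\frac12)\text{-disp}(G)$.*

*Proof.* Write every point of a $\delta$-dispersed set as $p(u,u',\lambda)$ with $\lambda\le\frac12$. Distinct points use distinct edges, as $\delta>1$. Split $[0,\frac12]$ into $m$ intervals of length less than $\sigma$, and keep only the points whose $\lambda$ lies in the most frequent interval. Replace each of them by $p(u,u',\frac14)$.

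Consider two kept points with old positions $\lambda,\kappa$. Each term of (1) was at least $\ell+\sigma$ and has one of the following forms, where $z$ is an integer.

- The term is $z+\lambda+\kappa$. Then $z>\ell-1$, and its new value is $z+\frac12\ge\ell+\frac12$.
- The term is $z\pm(\lambda-\kappa)$. Since $|\lambda-\kappa|<\sigma$, we have $z>\ell$, and its new value is $z\ge\ell+1$.
- The term is $z-\lambda-\kappa$. Then $z>\ell$, and its new value is $z-\frac12\ge\ell+\frac12$.

So the new points are $(\ell+\frac12)$-dispersed. ∎

If $\delta^\star$ is an integer, Lemma 6(b) gives Theorem 5 with $C=2$. Otherwise Lemma 7 applies.

## 4 Dispersion and Independent Set

By Lemma 6(a), Theorem 1 reduces to a statement about vertices only.

**Theorem 8.** *For every fixed integer $R\ge2$, one can transform a connected graph $H$ in polynomial time into a connected graph $G$ such that*

$$
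\alpha(H)\le\alpha_{2R}(G)\le\alpha_{R+1}(G)\le R\cdot\alpha(H).
$$

### 4.1 Overview

Replace every edge of $H$ by a path of length $R$. Then adjacent vertices of $H$ have distance $R$ and non-adjacent ones have distance at least $2R$, as we want. However, the inner vertices of the paths may contain a large dispersed set unrelated to $\alpha(H)$.

We therefore let each inner vertex represent a vertex of $H$, and join representatives of adjacent vertices by further paths of length $R$. This creates new inner vertices with the same problem. To make the process stop, we assign heights so that new vertices are always lower than the ends of their path. Once vertices are low enough, we attach all of them to a single root.

### 4.2 Links

**Construction:** Start with the vertices of $H$ and no edges. We call these vertices *terminals*. Terminal $u$ has *label* $u$ and *height* $h(u)=R$.

We perform one *round* for each $i=R,R-1,\dots,\lfloor R/2\rfloor+1$, in this order. In round $i$, consider every unordered pair $x,y$ of vertices of height $i$ whose labels are adjacent in $H$. Add a *link* between them, that is, a path $x=x_0,x_1,\dots,x_R=y$ with new inner vertices. Vertex $x_j$ has height

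$$
h(x_j)=i-\min\{j,R-j\}.
$$

It inherits the label of $x$ if $j\le R/2$, and the label of $y$ otherwise. The new vertices have heights between $1$ and $i-1$.

After the last round, add a *root* of height $0$. Join every vertex $x$ with $1\le h(x)\le R/2$ from the rounds to the root by a new path of length $h(x)$, along which the height drops by one in each step. The resulting graph is $G$.

A round turns $N$ vertices into at most $RN^2$ vertices, so the construction takes polynomial time for fixed $R$. The graph is connected after round $R$ and stays connected in later rounds. A link of round $R$ contains two vertices of height $\lfloor R/2\rfloor+1$ with adjacent labels. So the last round creates a vertex of height $1$, and the root is attached as well.

Throughout, the heights of adjacent vertices differ by at most one.

**Lemma 9.** *In the graph obtained after any round, every terminal $u$ and every vertex $x$ satisfy the following.*

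*(a) $d(u,x)\ge R-h(x)$, with equality if $x$ has label $u$.*

*(b) $d(u,x)\ge h(x)$ if $x$ does not have label $u$.*

*Proof.* (a) The inequality holds because an edge changes the height by at most one. For the equality, walk from $x$ along its link to the end from which it inherited its label, and repeat. Every step raises the height by one, and we end at the terminal that is the label of $x$.

(b) A path from $u$ to $x$ contains an edge, traversed from $a$ to $b$, whose ends have different labels. This is an edge $\{x_j,x_{j+1}\}$ with $j=\lfloor R/2\rfloor$ in a link of some round $i$. Thus

$$
h(a)+h(b)=2i-j-(R-j-1)\le R+1.
$$

The length of the path is at least $(R-h(a))+1+(h(x)-h(b))\ge h(x)$. ∎

**Lemma 10.** *If distinct terminals $u,w$ are non-adjacent in $H$, then they have distance at least $2R$ in $G$.*

*Proof.* We show by induction that the bound holds after every round. Initially there is no path between $u$ and $w$.

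Consider a $u,w$-path after round $i$. If it uses no edge of this round, the induction hypothesis applies. Otherwise it traverses an entire link of round $i$, because the inner vertices of these links currently have degree two. Say it traverses the link from $x$ to $y$. Then its length is at least $d(u,x)+R+d(y,w)$.

The labels of $x$ and $y$ are adjacent in $H$. So it is impossible that $x$ has label $u$ and $y$ has label $w$. By symmetry, assume that $x$ does not have label $u$. Lemma 9 gives $d(u,x)\ge i$ and $d(y,w)\ge R-i$. Hence the path has length at least $2R$.

Finally, a $u,w$-path that uses an edge added after the last round passes through the root. It descends from height $R$ to height $0$ and climbs back, so its length is at least $2R$. ∎

**Lemma 11.** $\alpha_{R+1}(G)\le R\cdot\alpha(H)$.

*Proof.* Let $S$ be a distance-$(R+1)$ independent set of $G$. Every vertex of height at most $R/2$ is within distance $R/2$ of the root. So $S$ contains at most one such vertex.

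Now consider two vertices of the same height $i>R/2$. If their labels are equal, their distance is at most $2(R-i)<R$ by Lemma 9(a). If their labels are adjacent, round $i$ joined them by a link of length $R$. Thus the vertices of height $i$ in $S$ have distinct and pairwise non-adjacent labels. Summing over all heights gives

$$
|S|\le1+\lceil R/2\rceil\,\alpha(H)\le R\cdot\alpha(H). \qquad ∎
$$

Lemma 10 shows $\alpha(H)\le\alpha_{2R}(G)$, and $\alpha_{2R}(G)\le\alpha_{R+1}(G)$ is trivial. Together with Lemma 11 this proves Theorem 8.

### 4.3 Consequences

*Proof of Theorem 1.* Choose $R\ge2$ with $2R/(R+1)>2-\varepsilon$. By Theorem 3, it is NP-hard to distinguish $\alpha(H)\ge k$ from $\alpha(H)<k/R$. Construct $G$ as in Theorem 8 and ask for $k$ points.

If $\alpha(H)\ge k$, the optimal distance is at least $2R$. A $(2-\varepsilon)$-approximation then returns $k$ points with minimum distance greater than $R+1$.

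If $\alpha(H)<k/R$, then for every $\delta>R+1$, Lemma 6(a) gives

$$
\delta\text{-disp}(G)\le\alpha_{R+1}(G)\le R\cdot\alpha(H)<k.
$$

So no such $k$ points exist, and the approximation distinguishes the two cases. ∎

**Corollary 12.** *Fix integers $2\le\ell\le\ell'$. Finding a distance-$\ell$ independent set of size at least $\alpha_{\ell'}(G)$ takes polynomial time if $\ell'\ge2\ell-1$, and is NP-hard otherwise.*

*Proof.* The first part is the usual greedy argument. Every vertex is within distance $\ell-1$ of an inclusion-maximal distance-$\ell$ independent set, and a ball of radius $\ell-1$ has diameter at most $2\ell-2$.

Now let $\ell'\le2\ell-2$. For $\ell=2$ the task is Independent Set. For $\ell\ge3$, apply Theorem 8 with $R=\ell-1$. The size of the returned set lies between $\alpha(H)$ and $R\cdot\alpha(H)$, so Theorem 3 gives the hardness. ∎

## 5 Hardness for Fixed Distances

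We prove part 2 of Theorem 2. Let $D=\lceil2\delta\rceil-2$. Then $D\ge3$, $\gamma\le D$ and $\delta>(D+1)/2$. The reduction depends on the parity of $D$.

### 5.1 Odd Distance

Here we combine Theorem 8 with the doubling of vertices that Hartmann and Lendl [7] use for $D=3$.

**Lemma 13.** *For every fixed integer $R\ge1$, one can transform a connected graph $H$ in polynomial time into a connected graph $G'$ such that $(2R+1)\text{-disp}(G')\ge\alpha(H)$, and $\delta\text{-disp}(G')\le R\cdot\alpha(H)$ for every $\delta>R+1$.*

*Proof.* Let $G$ be the graph of Theorem 8, or $G=H$ if $R=1$. To obtain $G'$, replace every vertex $u$ by two adjacent copies $u_1,u_2$, and join all copies of adjacent vertices. For $u\ne v$, any copies $u_i,v_j$ have distance $d_G(u,v)$.

Hence the midpoints of $\{u_1,u_2\}$ and $\{v_1,v_2\}$ have distance $d_G(u,v)+1$. This shows $(2R+1)\text{-disp}(G')\ge\alpha_{2R}(G)\ge\alpha(H)$. For $\delta>R+1$, Lemma 6(a) gives

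$$
\delta\text{-disp}(G')\le\alpha_{R+1}(G')=\alpha_{R+1}(G)\le R\cdot\alpha(H). \qquad ∎
$$

### 5.2 Even Distance

For $D=2R$ we must handle every $\delta>R+\frac12$. Lemma 6(b) rounds such a distance up to $R+1$, but then we have to bound the number of midpoints too. Links of length $R$ are too long for this, since they only bring two midpoints within distance $R+1$. We therefore shorten the connections from level to level, and use a fresh and larger instance of Independent Set on each level.

**Lemma 14.** *Fix an integer $R\ge2$ and let $s=2^R+1$. One can transform a connected $n$-vertex graph $H$ in polynomial time into a connected graph $G$ such that $\alpha_{2R}(G)\ge\alpha(H)^s$ and*

$$
\alpha_{R+1}(G)+\mu_{R+1}(G)\le C\,\alpha(H)^s\,n^{s-1},
$$

*where $C$ depends only on $R$.*

The *disjunctive power* $H^t$ has vertex set $V(H)^t$. Two tuples are adjacent if they are adjacent in at least one coordinate. This graph is connected. Moreover $\alpha(H^t)=\alpha(H)^t$, because a set of tuples is independent exactly if all its projections are. The use of such powers to suppress induced matchings goes back to Chalermsook, Laekhanukit and Nanongkai [2].

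**Construction:** Let $t_1=2^{R-1}+2$, and let $t_r=2^{R-r}$ for $2\le r\le R$. These numbers sum to $s$. Let $H_r=H^{t_r}$. We define graphs $G_1,\dots,G_R$, each with a set of *terminals* $T_r\subseteq V(G_r)$.

Let $G_1=H_1$ and $T_1=V(H_1)$. For $r\ge2$, let $X_r$ arise from $H_r$ by replacing every edge by a path of length $r$. Let $Z_r$ be the set of inner vertices of these paths. The graph $G_r$ is the union of

- a *row* $X_r\times\{w\}$, which is a copy of $X_r$, for every $w\in T_{r-1}$, and
- a *column* $\{z\}\times G_{r-1}$, which is a copy of $G_{r-1}$, for every $z\in Z_r$.

Row $w$ and column $z$ share exactly the vertex $(z,w)$. The terminals are $T_r=V(H_r)\times T_{r-1}$, and they lie in no column. Finally, $G=G_R$.

Each $G_r$ is connected, since rows and columns are connected and every row meets every column. As $|V(G_r)|\le Rn^{2t_r}|V(G_{r-1})|$, the construction takes polynomial time.

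**Claim 15.** *The graph $G_r$ has $\alpha(H)^{t_1+\dots+t_r}$ terminals with pairwise distance at least $2r$.*

*Proof.* Let $I_r$ be a maximum independent set of $H_r$. Define $J_1=I_1$ and $J_r=I_r\times J_{r-1}$. We show by induction that $J_r$ is $2r$-dispersed. This is clear for $r=1$.

For $r\ge2$, consider a path between distinct $(u,w),(u',w')\in J_r$. Its row edges project to a $u,u'$-walk in $X_r$. Its column edges project to a $w,w'$-walk in $G_{r-1}$.

If $u\ne u'$, these vertices are non-adjacent in $H_r$, so the path has at least $2r$ row edges. Otherwise $w\ne w'$, and by induction the path has at least $2(r-1)$ column edges. Its first and last edge are row edges, so its length is again at least $2r$. ∎

For the upper bound we use two quantities. Let $b_r$ be the largest size of an $(r+1)$-dispersed set of terminals of $G_r$. Let $f_r$ be the largest size of a $\max\{3,r+1\}$-dispersed set of half-integral points of $G_r$. We set $|T_0|=1$.

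**Claim 16.** *The following bounds hold.*

*(a) $b_r\le\alpha(H)^{t_r}\,|T_{r-1}|$ for $r\ge1$.*

*(b) $f_1\le t_1n^2$.*

*(c) $f_r\le b_r+|Z_r|\,(f_{r-1}+b_{r-1})$ for $r\ge2$.*

*Proof.* (a) For $r=1$ we have $b_1=\alpha(H_1)$. For $r\ge2$, terminals $(u,w)$ and $(u',w)$ with $u,u'$ adjacent in $H_r$ have distance at most $r$. So each of the $|T_{r-1}|$ rows contributes at most $\alpha(H_r)$ terminals.

(b) Give every edge $\{x,y\}$ of $H_1$ a *type* $(i,\{x_i,y_i\})$, where $i$ is some coordinate with $\{x_i,y_i\}\in E(H)$. There are at most $t_1n^2$ types. Consider two edges $\{x,y\}$ and $\{x',y'\}$ of the same type, named so that $x_i=x'_i$ and $y_i=y'_i$. Then $x,y,x',y',x$ is a closed walk of length $4$ through both edges. Hence any two points on these edges have distance at most $2$. A $3$-dispersed set thus has at most one point on the edges of each type.

(c) Let $S$ be an $(r+1)$-dispersed set of half-integral points of $G_r$. Every point of $S$ is a terminal, lies in a column, or is the midpoint of a row edge.

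At most $b_r$ points are terminals.

Distances measured inside a column are at least the distances in $G_r$, and $r+1\ge\max\{3,r\}$. So each column contains at most $f_{r-1}$ points.

Since $r\ge2$, every row edge has an end $(z,w)$ with $z\in Z_r$. Assign each midpoint of a row edge in $S$ to such an end. If two midpoints are assigned to $(z,w)$ and $(z,w')$, then $r+1\le1+d_{G_{r-1}}(w,w')$. So for fixed $z$, the terminals $w$ that occur are distinct and $r$-dispersed in $G_{r-1}$. There are at most $b_{r-1}$ of them. ∎

*Proof of Lemma 14.* Claim 15 gives $\alpha_{2R}(G)\ge\alpha(H)^s$. Since $R+1\ge3$, both $\alpha_{R+1}(G)$ and $\mu_{R+1}(G)$ are at most $f_R$. It remains to bound $f_R$.

Let $\tau_r=\sum_{j>r}t_j=2^{R-r}-1$. Then $t_r\ge\tau_r+1$ for every $r$, and $2\tau_1+2=s-1$. By Claim 16(c) and $|Z_r|\le Rn^{2t_r}$,

$$
f_r+b_r\le2b_r+Rn^{2t_r}(f_{r-1}+b_{r-1}).
$$

Unrolling this recurrence yields

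$$
f_R\le R^R\Big(f_1\,n^{2\tau_1}+2\sum_{r=1}^Rb_r\,n^{2\tau_r}\Big).
$$

By Claim 16(b), $f_1n^{2\tau_1}\le t_1n^{s-1}$. By Claim 16(a) and $|T_{r-1}|=n^{s-t_r-\tau_r}$,

$$
b_r\,n^{2\tau_r}\le\alpha(H)^{t_r}\,n^{s-t_r+\tau_r}\le\alpha(H)^s\,n^{s-1}.
$$

The lemma follows with $C=2R^R(t_1+2R)$. ∎

### 5.3 Summary

If $D=2R+1$, then $\delta>R+1$, and we use Lemma 13 and set $s=1$. If $D=2R$, then $R\ge2$ and $\delta>R+\frac12$, and we use Lemma 14 together with Lemma 6(b) for $\ell=R+1$. In both cases there are constants $s$ and $C$ and a polynomial time transformation of an $n$-vertex graph $H$ into a graph $G$ with

$$
\gamma\text{-disp}(G)\ge\alpha(H)^s\qquad\text{and}\qquad\delta\text{-disp}(G)\le C\,\alpha(H)^s\,n^{s-1}.
$$

Apply Theorem 3 with $\varepsilon=1/(4s)$, and let $k=\lceil n^{s-1/4}\rceil$. If $\alpha(H)\ge n^{1-\varepsilon}$, then $\gamma\text{-disp}(G)\ge k$. If $\alpha(H)\le n^\varepsilon$, then

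$$
\delta\text{-disp}(G)\le Cn^{s-3/4}\le Ck/\sqrt n.
$$

The graph $G$ has $N\le n^{a}$ vertices for some constant $a$. For $c=1/(3a)$ and large $n$, the last bound is less than $k/N^c$. This proves part 2 of Theorem 2.

## 6 Algorithmic Results

We prove part 1 of Theorem 2. Again let $D=\lceil2\delta\rceil-2\ge3$, and now assume $\gamma>D$. Our algorithms round $\delta$ up to $\delta^\star=D/2+1$ and return a $\delta^\star$-dispersed set. By Lemma 6(a), it suffices to compare its size with either $\mu_D(G)$ or $\alpha_D(G)$.

**Lemma 17.** *Let $D=2r$. A $(r+1)$-dispersed set of size at least $\mu_D(G)/2$ can be computed in polynomial time.*

*Proof.* Greedily compute an inclusion-maximal $(r+1)$-dispersed set $S$ of midpoints. Distances between midpoints are integers, so every midpoint $q$ is within distance $r$ of some $p\in S$. Then $q$ is within distance $r-\frac12$ of an end of the edge of $p$. There are at most $2|S|$ such ends. A ball of radius $r-\frac12$ contains at most one point of a $2r$-dispersed set. Hence $\mu_D(G)\le2|S|$. ∎

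For odd $D$ we place the points at edge position $\frac14$. We select them with a linear program, using the averaging argument of Bar-Yehuda, Halldórsson, Naor, Shachnai and Shapira [1].

**Lemma 18.** *Let $D=2r+1$. A $(r+\frac32)$-dispersed set of size at least $\alpha_D(G)/3$ can be computed in polynomial time.*

*Proof.* Let $B(u)$ be the set of vertices within distance $r$ of $u$. For a vector $x$ indexed by $V(G)$, write $x(U)=\sum_{v\in U}x_v$. Compute an optimal solution of

$$
\max\ x(V(G))\quad\text{subject to}\quad x\ge0\ \text{ and }\ x(B(u))\le1\ \text{ for all }u\in V(G).
$$

The indicator vector of a distance-$D$ independent set is feasible, so $x(V(G))\ge\alpha_D(G)$.

Fix a neighbor $u'$ of every vertex $u$. Say that $u$ and $v$ *conflict* if $v\in B(u)$, or $v\in B(u')$, or $u\in B(v')$. This relation is symmetric and reflexive. Let $K(u)$ be the set of vertices that conflict with $u$. For every $U\subseteq V(G)$,

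$$
\sum_{u\in U}x_u\cdot x(K(u)\cap U)\le\sum_{u\in U}x_u\big(x(B(u))+x(B(u'))\big)+\sum_{v\in U}x_v\cdot x(B(v'))\le3\,x(U).
$$

So if $x(U)>0$, some $u\in U$ has $x(K(u)\cap U)\le3$.

Start with $U=V(G)$. While $x(U)>0$, select such a vertex $u$ and remove $K(u)$ from $U$. We select at least $x(V(G))/3$ vertices, and no two of them conflict. Output $p(u,u',\frac14)$ for every selected $u$.

Let $u,v$ be distinct selected vertices. The distances $d(u,v)$, $d(u',v)$ and $d(u,v')$ are all at least $r+1$. In particular, the edges $\{u,u'\}$ and $\{v,v'\}$ are distinct, and $d(u',v')\ge r$. For $\lambda=\kappa=\frac14$, every term of (1) is therefore at least $r+\frac32$. ∎

Lemmas 17 and 18 give part 1, and the proof of Theorem 2 is complete.

## 7 Parameter Solution Size

The transformations of Theorem 8 and Lemma 13 change the optimum only by a constant factor. They therefore also apply to the parameter $k$.

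**Theorem 19.** *Unless FPT = W[1], there is no computable function $f$ such that one of the following tasks can be solved in time $f(k)N^{O(1)}$ on $N$-vertex graphs.*

1. *Approximate Maximin Dispersion within ratio $2-\varepsilon$, for a fixed $\varepsilon\in(0,1)$.*
2. *Distinguish $D\text{-disp}(G)\ge k$ from $\delta\text{-disp}(G)<k/C$, for a fixed odd $D\ge3$, a fixed $\delta$ with $(D+1)/2<\delta\le D$, and a constant $C\ge1$.*

*Proof.* The reduction in the proof of Theorem 1 keeps $k$ unchanged. It starts from distinguishing $\alpha(H)\ge k$ and $\alpha(H)<k/R$, which is W[1]-hard by Theorem 4. This gives the first statement. For the second, write $D=2R+1$ and combine Lemma 13 with Theorem 4 for the constant $RC$. ∎
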